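\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{The exact Ramsey multiplicity of long odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey multiplicity $M(H,n)$ is the least number of monochromatic copies of $H$ in a two-coloring of the edges of $K_n$. For odd $k\ge5$, the quantity $M(C_k,n)$ first becomes positive at $n=2k-1$. Conlon, Fox, Sudakov and Wei showed that its value there is at least $(ck)^k$, and Huang, Lu, Yang and Chen recently found the exact value when $n-2k$ is fixed and $k$ is large. We determine $M(C_k,n)$ for all sufficiently large odd $k$ and \emph{every} $n$: the minimum is attained by two cliques of one color whose orders are as equal as possible. We also find all extremal colorings for every $n\ge 2k-1$.
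\end{abstract}

\section{Introduction}

The \emph{Ramsey multiplicity} $M(H,n)$ of a graph $H$ is the least number of monochromatic copies of $H$ that a red/blue coloring of the edges of $K_n$ can have, and the \emph{Ramsey number} $r(H)$ is the first $n$ for which it is positive. Goodman~\cite{Goodman} found $M(K_3,n)$ for every $n$ in 1959. Such a complete answer is available for very few graphs, and most work has concerned one of the two ends of the range of $n$.

At one end, $H$ is fixed and $n$ tends to infinity. Here Sidorenko~\cite{Sid} proved that the cycle $C_k$ is \emph{common}, meaning that $M(C_k,n)$ is asymptotic to the expected number of monochromatic copies in a random coloring. At the other end is the \emph{threshold Ramsey multiplicity} $M(H,r(H))$, introduced by Harary and Prins~\cite{HP}. For odd $k\ge5$, we have $r(C_k)=2k-1$ by results of Rosta~\cite{Rosta} and of Faudree and Schelp~\cite{FS}. Following earlier bounds of Rosta and Sur\'anyi~\cite{RS} and K\'arolyi and Rosta~\cite{KR}, Conlon, Fox, Sudakov and Wei found the threshold multiplicity up to an exponential factor.

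\begin{theorem}[\cite{CFSW}]\label{thm:CFSW}
There is $c>0$ such that $M(C_k,2k-1)\ge(ck)^k$ for all odd $k\ge5$.
\end{theorem}

Let $\chi_0(a,b)$ be the coloring with disjoint red cliques of orders $a$ and $b$ and only blue edges between them, and let $\chi_1(a,b)$ be the result of turning one blue edge red. In both colorings, every monochromatic odd cycle lies in one of the two cliques. Thus, for odd $k$,
\begin{equation}\label{eq:upper}
M(C_k,n)\le \frac{(k-1)!}{2}\left(\binom{\lceil n/2\rceil}{k}+\binom{\lfloor n/2\rfloor}{k}\right).
\end{equation}
It was conjectured in~\cite{CFSW} that equality holds when $n=2k-1$ and $k$ is large. Huang, Lu, Yang and Chen recently proved this in the following stronger form.

\begin{theorem}[\cite{HLYC}]\label{thm:HLYC}
For every integer $\ell\ge0$, there is $k_0(\ell)$ such that equality holds in \eqref{eq:upper} whenever $k\ge k_0(\ell)$ is odd and $n=2k-1+\ell$.
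\end{theorem}

They also identified the extremal colorings in this range. Our result removes the restriction on $n$ altogether, giving an analogue of Goodman's formula for all long odd cycles.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, for every odd $k\ge k_0$ and every positive integer $n$,
\[
M(C_k,n)= \frac{(k-1)!}{2}\left(\binom{\lceil n/2\rceil}{k}+\binom{\lfloor n/2\rfloor}{k}\right).
\]
If $n\ge2k-1$, then, up to relabeling the vertices and exchanging the colors, the only extremal colorings are $\chi_0(\lceil n/2\rceil,\lfloor n/2\rfloor)$ and $\chi_1(\lceil n/2\rceil,\lfloor n/2\rfloor)$.
\end{theorem}

As in~\cite{CFSW,HLYC}, we separate the colorings that resemble $\chi_0$ from those that do not. In the range of Theorem~\ref{thm:HLYC}, the latter exceed \eqref{eq:upper} by a factor exponential in $k$, which can be detected with the regularity lemma. This margin disappears as $n$ grows. When $k$ and $n/k$ are large, a random coloring exceeds \eqref{eq:upper} only by a factor $e^{(1/2+o(1))k^2/n}$, and this tends to $1$ once $n$ is much larger than $k^2$. Roughly speaking, $\chi_0$ then wins only because its closed walks are the most likely to repeat a vertex. We estimate the effect of these repetitions directly, using random self-avoiding paths and eigenvalues in place of regularity.

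Our proof does not give an explicit value for $k_0$. The formula is false for $k=3$, as $M(C_3,5)=0$, but we know of no other odd $k$ for which it fails.

\begin{conjecture}
Equality holds in \eqref{eq:upper} for every odd $k\ge5$ and every $n$.
\end{conjecture}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}

Write $(a)_j=a(a-1)\cdots(a-j+1)$. A \emph{labeled cycle} in a graph $G$ is a sequence of $k$ distinct vertices in which cyclically consecutive terms are adjacent. We denote their number by $N(G)$, so $G$ has $N(G)/2k$ copies of $C_k$. For a coloring of $K_n$, let $N_R$ and $N_B$ be the numbers of red and blue labeled cycles, and let $N=N_R+N_B$. Put
\[
T(j)=(\lceil j/2\rceil)_k+(\lfloor j/2\rfloor)_k,\qquad T=T(n),\qquad m=\frac n2,\qquad \theta=\frac{k^2}{n},\qquad w=\frac{(m)_k}{m^k}.
\]
The identity $(j+1)_k-(j)_k=k(j)_{k-1}$ shows that, for nonnegative integers $a$ and $b$,
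\begin{equation}\label{eq:convex}
(a)_k+(b)_k\ge T(a+b),
\end{equation}
and that the inequality is strict if $a+b\ge2k-1$ and $|a-b|\ge2$.

For $n\le2k-2$, the theorem follows from \eqref{eq:upper}. For $n\ge2k-1$, call a coloring a \emph{counterexample} if $N\le T$ but the vertex set cannot be partitioned into two cliques of the same color. It suffices to show that there are no counterexamples for large odd $k$. Indeed, if $N\le T$ and there is a partition into two red cliques, then \eqref{eq:convex} shows that $N=T$ and that the cliques have orders $\lceil n/2\rceil,\lfloor n/2\rfloor\ge k-1$. Any two red edges between them would lie on a further red $C_k$, so there is at most one such edge.

\emph{From now on, we suppose that there is a sequence of counterexamples with $k\to\infty$ through odd values.} All asymptotic notation refers to this sequence, and we pass to subsequences freely. Implied constants are independent of $k$, $n$, and any vertices or indices involved, and those in $\Omega(\cdot)$ are positive. Logarithms are natural.

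\begin{lemma}\label{lem:T}
We have $\log(1/w)\ge(1-o(1))\theta$ and $\log T=\log(wm^k)+o(\theta)+O(1)$. If $k=o(n)$, then also $\log(1/w)=(1+o(1))\theta$ and $T\le2wm^k(1+O(\theta/n))$.
\end{lemma}

\begin{proof}
The estimates for $w$ follow from $w=\prod_{i=1}^{k-1}(1-i/m)$. Let $\sigma=\sum_{i=0}^{k-1}1/(n-2i)$. Then $(m\pm1/2)_k\le(m)_ke^{\pm\sigma}$, so $(m)_k\le T\le2(m)_k\cosh\sigma$. Finally, $\sigma=O(\log k)=o(\theta)$ if $n\le4k$, and $\sigma=O(k/n)$ otherwise.
\end{proof}

Let $J$ be the all-ones matrix, let $B$ be the blue adjacency matrix, and let $R=J-B$. Thus $R$ describes the red graph with a loop at each vertex. For $W\in\{R,B\}$, let $h_W=\tr W^k$ be the number of closed walks of length $k$ in $W$, and put $h=h_R+h_B$. The largest eigenvalues of $R$ and $B$ sum to at least $n$, so the greater of the two can be written as $\Lambda=(1+\tau)m$ with $\tau\ge0$. Sidorenko's theorem gives $h\ge2m^k$. We need the following refinement.

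\begin{lemma}\label{lem:trace}
We have $h\ge\big(2+\binom k2\tau^2\big)m^k$ and $h\ge\Lambda^k/2$.
\end{lemma}

\begin{proof}
We use only that $R$ and $B$ are symmetric $0/1$ matrices with sum $J$, so we may assume that $\Lambda$ is an eigenvalue of $R$. Let $\lambda_i$ and $\mu_i$ be the eigenvalues of $R$ and $-B$ in decreasing order. These matrices differ by the positive semidefinite rank-one matrix $J$, so $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_n\ge\mu_n$ by interlacing (see~\cite{HJ}). The set $I=\bigcup_i[\mu_i,\lambda_i]$ therefore has measure $\tr J=2m$ and, since $k$ is odd, $h=\int_Ikt^{k-1}\,dt$. For a unit vector $z$ with positive and negative parts $z_+$ and $z_-$,
\[
-z^{\top}Bz\le2\|z_+\|_1\|z_-\|_1\le\|z\|_1^2/2\le m.
\]
Hence $\mu_1\le m$ and $[m,\Lambda]\subset I$. The function $\phi(t)=k(t^{k-1}-m^{k-1})$ is nonpositive on $[-m,m]$ and positive elsewhere, so
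\[
h-2m^k=\int_I\phi-\int_{-m}^m\phi\ge\int_m^\Lambda\phi=m^k\big((1+\tau)^k-1-k\tau\big).
\]
This gives the first bound. It also gives the second, because $1+(1+\tau)^k/2\ge 3/2+k\tau/2+(k\tau)^2/6\ge k\tau$.
\end{proof}

We will pass from closed walks to cycles by forbidding repetitions one position at a time. Fix $W\in\{R,B\}$. Its rows have norm at most $\sqrt n$ and $n\le2\Lambda$, so all entries of $W^j$ are at most $2\Lambda^{j-1}$ for $j\ge1$. Consequently, for $0\le c\le3$,
\begin{equation}\label{eq:pin}
\text{there are $O(\Lambda^{s-c})$ walks on $s$ vertices with prescribed vertices in $c$ given positions,}
\end{equation}
with an absolute implied constant. Let $D_i$ count the closed walks $x_1,\dots,x_k$ in $W$ for which $x_1,\dots,x_i$ are distinct. For $j\le i<k$, let $D_{i,j}$ count those which also have $x_{i+1}=x_j$. Then $D_1=h_W$, $D_k=N_W$ and $D_{i+1}=D_i-\sum_{j\le i}D_{i,j}$. Therefore, for any $c_i\in[0,1]$ and $e_i\ge0$,
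\begin{equation}\label{eq:rec}
\sum_{j\le i}D_{i,j}\le c_iD_i+e_i\ \text{ for all }i<k\quad\Longrightarrow\quad N_W\ge h_W\prod_{i=1}^{k-1}(1-c_i)-\sum_{i=1}^{k-1}e_i.
\end{equation}

\subsection{The stability lemma}

\begin{definition}[Wrong edges]
Given a partition $X\cup Y$ of the vertex set, an edge is \emph{internal} if it lies within a part and \emph{crossing} otherwise. It is \emph{wrong} if it is internal and blue, or crossing and red.
\end{definition}

\begin{lemma}\label{lem:stab}
After passing to a subsequence and possibly exchanging the colors, our counterexamples have partitions $X\cup Y$ with $|X|,|Y|=m+o(n)$ and $o(n^2)$ wrong edges.
\end{lemma}

We prove Lemma~\ref{lem:stab} in Section~\ref{sec:stab}. Given its conclusion, we can choose $\beta=o(1)$ with $\beta\ge k^{-1/2}$ so that all but at most $\beta n$ vertices meet at most $\beta n$ wrong edges. We call these vertices \emph{typical} and write $X'$ and $Y'$ for the sets of typical vertices in $X$ and $Y$. Along a subsequence, one of the following holds:
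\begin{itemize}
\item \textbf{Case 1:} $n=O(k)$.
\item \textbf{Case 2:} $k=o(n)$ and $\theta\to\infty$.
\item \textbf{Case 3:} $\theta=O(1)$.
\end{itemize}
The next three sections reach a contradiction in each case.

\subsection{Theorem~\ref{thm:main} in Case 1}

Here a single local defect already produces too many cycles. The argument follows the corresponding parts of~\cite{CFSW,HLYC}.

\begin{claim}\label{claim:defect}
Neither of the following exists:
\begin{enumerate}
\item a blue path of length at most four with typical ends, which either has odd length and ends in the same part, or has even length and ends in different parts;
\item two vertex-disjoint red paths of length two from $X'$ to $Y'$.
\end{enumerate}
\end{claim}

\begin{proof}
We can complete the first configuration to a blue $C_k$ by a path alternating between $X'$ and $Y'$. We can complete the second to a red $C_k$ by a path in $X'$ and a path in $Y'$, each of length $k/2+O(1)$. In both cases, choose the new vertices one at a time. The $i$th new vertex in either part has at least $m-i-o(n)$ choices. Hence, with $j=(k-1)/2$,
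\[
N\ge e^{-o(k)}\big((m)_j\big)^2\ge e^{-o(k)}(1+j/m)^j(m)_{2j}\ge e^{\Omega(k)}T
\]
by Lemma~\ref{lem:T}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in Case 1]
By Part 1 of the claim, no vertex has blue neighbors in both $X'$ and $Y'$. We may thus redistribute the atypical vertices so that no vertex of $X$ has a blue neighbor in $X'$ and no vertex of $Y$ has a blue neighbor in $Y'$. Call a vertex \emph{special} if it has at least five typical red neighbors in the opposite part. By Part 2, at most one vertex is special.

Since the coloring is a counterexample, there is a blue internal edge. Let $zv$ be any such edge, say in $X$, with $v$ not special. If $z$ had a blue neighbor in $Y'$, there would be a blue path of length three with both ends in $Y'$. So $z$ has none, and is special. Thus every blue internal edge contains the unique special vertex $z$. If $z$ had a blue neighbor $v'\in Y$, then $vzv'$ would extend to a blue path of length four from $Y'$ to $X'$. Hence $X\setminus\{z\}$ and $Y\cup\{z\}$ are red cliques, a contradiction.
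\end{proof}

\subsection{Theorem~\ref{thm:main} in Case 2}

The next lemma says that avoiding repeated vertices costs at most about $e^{\theta}$ in a graph close to two cliques, but only about $e^{\theta/2}$ in a graph close to complete bipartite.

\begin{lemma}\label{lem:near}
Suppose that $k=o(n)$ and $\theta\to\infty$. Let $X$ and $Y$ be disjoint sets of size $m+o(n)$, and let $G$ and $G_0$ be graphs on $X\cup Y$ which differ in $o(n^2)$ pairs. Suppose that $G$ has average degree $d$ and that $G\cap G_0$ has minimum degree $\Omega(n)$.
\begin{enumerate}
\item If $G_0$ is the union of the cliques on $X$ and $Y$, then $N(G)\ge d^ke^{-(1+o(1))\theta}$.
\item If $G_0$ is the complete bipartite graph between $X$ and $Y$, and $G$ has $fn^2$ edges outside $G_0$, then $N(G)\ge\min(1,kf)\,d^ke^{-(1/2+o(1))\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\beta$ and typical vertices as before, with the pairs in which $G$ and $G_0$ differ playing the role of wrong edges. Call an edge of $G$ \emph{stray} if it is not in $G_0$. We first find weights for a random path.

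\begin{claim}
For some $U\in\{X,Y,X\cup Y\}$, the graph $G[U]$ has an eigenvalue $\lambda\ge d$ with a positive eigenvector $\psi$ whose entries are all $\Theta(1)$.
\end{claim}

\begin{proof}
Let $\lambda\ge d$ be the largest eigenvalue of $G$, and let $\psi$ be a nonnegative eigenvector for it with largest entry $1$. The entries of $\psi$ sum to at least $\lambda$, so we may assume that their sum $\psi(X)$ over $X$ is $\Omega(n)$. In Part 2, the eigenvalue equation gives $\psi=\Omega(1)$ first on the typical vertices of $Y$, then on all of $X$, and then on all of $Y$, as required.

In Part 1, it gives $\psi=\Omega(1)$ on the typical vertices of $X$ and then on all of $X$. In the same way, the largest eigenvalues $\lambda_X$ and $\lambda_Y$ of $G[X]$ and $G[Y]$ have positive eigenvectors $\psi_X$ and $\psi_Y$ with entries $\Theta(1)$. So we are done unless $\lambda_X,\lambda_Y<d$. In that case, let $e$ be the number of edges of $G$ between $X$ and $Y$. Since $d(|X|+|Y|)\le d|X|+\lambda_Y|Y|+2e$, we have $0<d-\lambda_Y=O(e/n)$. Summing over the edges $uv$ with $u\in X$ and $v\in Y$, we also have
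\[
(\lambda-\lambda_X)\langle\psi,\psi_X\rangle=\sum_{uv}\psi_X(u)\psi(v)=O(e),\qquad
(\lambda-\lambda_Y)\langle\psi,\psi_Y\rangle=\sum_{uv}\psi(u)\psi_Y(v)=\Omega(e).
\]
The first relation gives $\lambda-d=O(e/n)$, so $\lambda-\lambda_Y=O(e/n)$. The second then gives $\psi(Y)=\Omega(n)$, so $\psi=\Omega(1)$ on $Y$ as well.
\end{proof}

Let $\ell=k-2$. Generate a path $x_1,\dots,x_\ell$ in $G[U]$ by choosing $x_1$ uniformly, and choosing $x_{t+1}$ among the unused neighbors of $x_t$ with probability proportional to $\psi$. Given any history, each unused neighbor is chosen with probability $\Theta(1/n)$. In both parts of the lemma, let $fn^2$ be the number of stray edges in $G[U]$.

\begin{claim}\label{claim:parity}
The path uses an even number of stray edges with probability $\Omega(1)$, and an odd number with probability $\Omega(\min(1,kf))$.
\end{claim}

\begin{proof}
The path uses no stray edge with probability $1-O(kf)$. It is therefore enough to show, for $f>0$, that each parity has probability $\Omega(\min(1,kf))$. Let $L=\lfloor c\min(k,1/f)\rfloor$ for a small constant $c>0$, so that $L\to\infty$, and let $t_0=\ell-L$. Given any history, a fixed unused vertex is visited later with probability $O(k/n)=o(1)$. So, with probability $1-o(1)$, the vertex $x_{t_0}$ is typical and at least half of the stray edges avoid $x_1,\dots,x_{t_0}$. Condition on any such history.

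For $t_0\le t<\ell$, let $S_t$ be the event that $x_tx_{t+1}$ is stray. Then $\Prob(S_{t_0})=o(1)$ and $\Prob(S_t)=O(f)$ for $t>t_0$. Hence, with probability at least $1/2$, none of these events occurs. It remains to show that exactly one occurs with probability $\Omega(Lf)$.

Let $E_t=S_t\setminus(S_{t-1}\cup S_{t+1})$ and fix $t$ with $t_0+3\le t\le\ell-3$. With probability $1-o(1)$, the vertex $x_{t-2}$ is typical and at least a quarter of the stray edges avoid $x_1,\dots,x_{t-2}$. For each such edge, we can name its ends $u,v$ and choose $j\in\{2,3\}$ so that $G\cap G_0$ has $\Omega(n^{j-1})$ paths of length $j$ from $x_{t-2}$ to $u$ avoiding $v$ and the earlier vertices. Indeed, if some end lies in the same part as $x_{t-2}$, call it $u$ and take $j=2$. Otherwise $G_0$ is bipartite, and we take $j=3$. With probability $\Omega(n^{-2})$, the process follows one of these paths, then $uv$, and then an edge that is not stray. These events are disjoint for different edges with the same $j$, so $\Prob(E_t)+\Prob(E_{t+1})=\Omega(f)$.

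On the other hand, for $t\ge t_0+3$, we have $\Prob(S_{t_0}\cap S_t)=o(f)$, and $\Prob(S_s\cap S_t)=O(f^2)$ whenever $s>t_0$ and $|s-t|\ge2$. The probability that exactly one of the events occurs is thus at least
\[
\sum_{t=t_0+3}^{\ell-2}\big(\Prob(E_t)-o(f)-O(Lf^2)\big)=\Omega(Lf),
\]
provided that $c$ is small enough.
\end{proof}

By Chernoff's bound, the following holds with probability at least $1-ke^{-\beta k}$: only $O(\beta k)$ vertices of the path are atypical, and each typical vertex of the path is joined by stray edges to only $O(\beta k)$ later ones. Call such a path \emph{tame}. Call it \emph{good} if, in addition, the number of stray edges it uses is even in Part 1 or odd in Part 2. Since $n\le k^2$ and $\beta k\ge\sqrt k$, we have $ke^{-\beta k}=o(n^{-2})$. So Claim~\ref{claim:parity} shows that the path is good with probability $\Omega(1)$ in Part 1 and $\Omega(\min(1,kf))$ in Part 2.

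Let $s_t=O(k/n)$ be the sum of $\psi(x_j)/(\lambda\psi(x_t))$ over those $j<t$ for which $x_jx_t$ is an edge of $G$. The probability of generating a given path is
\[
\frac1{|U|}\prod_{t<\ell}\frac{\psi(x_{t+1})}{\lambda\psi(x_t)(1-s_t)}=O\Big(\frac1{n\lambda^{k-3}}\Big)\exp\Big((1+o(1))\sum_{t<\ell}s_t\Big).
\]
By the eigenvalue equation, $\psi$ varies by $o(1)$ over the typical vertices of a part. Hence $\lambda\psi(u)=(1+o(1))m\psi(v)$ whenever $u,v\in U$ are typical and adjacent in $G_0$. Suppose that the vertices of a tame path span $e_0$ edges of $G_0$. Then $\sum_ts_t\le e_0/m+o(\theta)$, where $e_0/m\le\theta$ in Part 1 and $e_0/m\le\theta/2$ in Part 2.

Finally, each good path extends to $\Omega(n^2)$ labeled cycles. To see this, let $x_{k-1}$ be any unused typical neighbor of $x_{k-2}$ in $G\cap G_0$. By parity, it lies in the same part as $x_1$, so the two have $\Omega(n)$ unused common neighbors. Dividing the probability of being good by our upper bound for the probability of a single good path, and multiplying by $\Omega(n^2)$, proves the lemma. Constant factors are absorbed because $\theta\to\infty$.
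\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in Case 2]
Let $d_R$ and $d_B$ be the average red and blue degrees. Fix a color and delete the vertices of degree less than $n/100$ in that color. They are all atypical, and deleting them does not decrease the average degree in that color. Every remaining vertex has $\Omega(n)$ neighbors of that color in $X'$ or in $Y'$. So Lemma~\ref{lem:near} applies once we have redistributed the remaining atypical vertices between the parts.

For red, we obtain $d_R^ke^{-(1+o(1))\theta}\le T=m^ke^{-(1+o(1))\theta}$. Thus $d_R\le m+o(k)$ and $d_B\ge m-o(k)$. For blue, let $Z$ be the deleted set, let $X$ and $Y$ now denote the resulting parts, and let $fn^2$ be the number of blue edges within these parts. Since $d_B^k\ge m^ke^{-o(\theta)}$, we obtain
\begin{equation}\label{eq:blue2}
N_B\ge\min(1,kf)\,e^{\theta/3}\,T.
\end{equation}
In particular, $kf=o(1)$.

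To count red cycles more precisely, let $G_X$ be the graph on $X\cup Z$ consisting of all pairs in $X$ and the red edges between $X$ and $Z$. Any two of its vertices have at least $0.95m$ common neighbors in $X$. For $X\subset S\subset X\cup Z$, let $p_S$ be the number of labeled paths with $k-3$ vertices in $G_X[S]$. Then
\[
(0.9m)^3p_S\le N(G_X[S])\le|S|^3p_S.
\]
Adding a vertex of $Z$ to $S$ creates at least $k(0.9m)^2p_S$ labeled cycles, so it multiplies their number by at least $1+1.5k/n$. Moreover, any given edge lies in at most $2k|S|p_S$ labeled cycles of $G_X[S]$, which is an $O(k/n^2)$ fraction of them. The same holds with $Y$ in place of $X$. Discarding the cycles that use a blue edge and applying \eqref{eq:convex}, we get
\[
N_R\ge(1-O(kf))\,T^*,\qquad\text{where } T^*=(1+1.5k/n)^{|Z|}\,T(n-|Z|).
\]
For $j=n-o(n)$, we have $T(j+1)-T(j)=k(\lfloor j/2\rfloor)_{k-1}\le(1+o(1))kT(j)/n$. Hence $T^*\ge T$, with strict inequality if $Z$ is nonempty. If $f>0$, then \eqref{eq:blue2} gives $N\ge\big(1+kf(e^{\theta/3}-O(1))\big)T>T$. So $f=0$, and then $Z$ must be empty. But now $X$ and $Y$ are red cliques covering all the vertices, a contradiction.
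\end{proof}

\subsection{Theorem~\ref{thm:main} in Case 3}

In this case, $w=\Theta(1)$. Replace $X\cup Y$ by a partition with the fewest wrong edges. There are $(1/4+o(1))n^2$ red edges, so we may still write $|X|=(1+\eta)m$ and $|Y|=(1-\eta)m$ with $0\le\eta=o(1)$. Suppose that there are $pn^2$ blue internal edges and $qn^2$ red crossing edges, and put
\[
\delta=p+q+\eta+1/n=o(1).
\]
Let $a_v$ and $b_v$ be the numbers of blue internal edges and red crossing edges at $v$. Moving $v$ to the other part exchanges the wrong edges at $v$ with the other edges at $v$, so
\begin{equation}\label{eq:half}
a_v+b_v\le m.
\end{equation}
We first show that $\delta=O(1/n)$, after which the cycles can be counted directly.

\begin{claim}\label{claim:coll}
We have $\tau=O(1/k)$, $\tau^2=O(\delta/n)$ and $h_B=O(\delta m^k)$.
\end{claim}

\begin{proof}
Fix $W\in\{R,B\}$ and $i<k$. Consider the walks $x_{i+2},\dots,x_k,x_1,\dots,x_i$ on $k-1$ vertices for which $x_1,\dots,x_i$ are distinct, with indices taken modulo $k$. Write $u=x_i$ and $u'=x_{i+2}$ for their ends. Summing over these walks, we have
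\[
D_i=\sum W^2(u,u'),\qquad D_{i,j}=\sum W(u,x_j)W(x_j,u').
\]
If $u$ and $u'$ lie in the same part, then $1\le W^2(u,u')/m+\eta+(a_u+b_u+a_{u'}+b_{u'})/m$. By \eqref{eq:pin}, at most $D_i/m+O(\delta\Lambda^{k-1})$ of the walks therefore have their ends in the same part. Also by \eqref{eq:pin}, only $O(\delta\Lambda^{k-1})$ of the walks have the ends of a wrong edge in a given pair of positions.

If $W(u,x_j)W(x_j,u')=1$ and $u,x_j,u'$ span no wrong edge, then $u$ and $u'$ lie in the same part. Hence $D_{i,j}\le D_i/m+O(\delta\Lambda^{k-1})$. For $W=B$ and $j<i$, the same bound holds even for $D_{i,j}+D_{i,j+1}$. Indeed, a walk contributes to both terms only if $u,x_j,x_{j+1}$ form a blue triangle, and every blue triangle has a wrong edge.

We may thus apply \eqref{eq:rec} with $e_i=O(k\delta\Lambda^{k-1})$, taking $c_i=i/m$ for red and $c_i=\lceil i/2\rceil/m$ for blue. Since $\prod_{i<k}(1-\lceil i/2\rceil/m)\ge w+\Omega(\theta)$, Lemma~\ref{lem:T} gives
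\[
2wm^k(1+O(\theta/n))\ge N\ge wh+\Omega(\theta)h_B-O(\theta\delta\Lambda^k).
\]
As $h\ge\Lambda^k/2$ and $\theta\delta=o(1)$, it follows that $\Lambda^k=O(m^k)$, so $\tau=O(1/k)$. The first bound of Lemma~\ref{lem:trace} now gives $k^2\tau^2m^k+\theta h_B=O(\theta\delta m^k)$, which implies the other two assertions.
\end{proof}

\begin{claim}\label{claim:delta}
We have $\delta=O(1/n)$.
\end{claim}

\begin{proof}
Let $\nu$ and $-\mu$ be the largest and smallest eigenvalues of $B$. Then $0\le\mu\le\nu$ and $\nu\ge n-\Lambda$, so $\nu^k=\Omega(m^k)$. The Hoffman--Wielandt inequality (see~\cite{HJ}) bounds the Euclidean distance between the ordered spectra of two symmetric matrices by the Frobenius norm of their difference. Comparing $B$ with the complete bipartite graph between $X$ and $Y$, we see that the squares of its other eigenvalues sum to at most $8\delta m^2$. Hence
\[
\nu^k-\mu^k\le h_B+(8\delta)^{k/2}m^k=O(\delta m^k),
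\]
so $1-\mu/\nu=O(\delta/k)$. It follows that $\tr B^3\le\nu^3-\mu^3+O(\delta^{3/2}n^3)=o(\delta n^3)$.

Fix a small $\zeta>0$. We divide the blue internal edges into three groups.
\begin{itemize}
\item There are $O(\delta n/\zeta)$ vertices with $b_v\ge\zeta n$, and they span $o(\delta n^2)$ edges.
\item There are $O(\delta n)$ vertices meeting at most $2\zeta n$ blue crossing edges. By \eqref{eq:half}, each of them has $a_v\le3\zeta n$, so they meet $O(\zeta\delta n^2)$ blue internal edges.
\item Every other blue internal edge lies in at least $\zeta n$ blue triangles, so there are $o(\delta n^2)$ such edges.
\end{itemize}
Since $\zeta$ is arbitrary, $p=o(\delta)$. The Rayleigh quotients of $R$ at the indicator vector of $X$ and at the all-ones vector give $\tau\ge\eta-O(p)$ and $\tau\ge4(q-p)$. Therefore $\delta=O(\tau+1/n)=O(\sqrt{\delta/n})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in Case 3]
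By Claim~\ref{claim:delta}, we have $|X|,|Y|=m+O(1)$ and there are $O(n)$ wrong edges. Since the coloring is a counterexample, $A=\sum_va_v$ is positive. Define $F$ and $\gamma$ by
\[
F=(m)_{k-3},\qquad(1+\gamma)F=\big((m)_{(k-3)/2}\big)^2.
\]
Then $F=\Theta(m^{k-3})$ and $\gamma=\Theta(\theta)$. Changing $m$ by $O(1)$ changes these falling factorials by factors $1+O(k/n)$. We count three disjoint families of labeled cycles.

\emph{Red cycles within a part.} For a cycle within a part which is not entirely blue, the number of its blue edges minus the number of its pairs of consecutive blue edges is the number of its maximal blue subpaths. This is at least one unless the cycle is red. There are $O(A^2m^{k-4})=O(AF)$ entirely blue cycles within the parts. By \eqref{eq:convex}, the first family therefore has size at least
\begin{equation}\label{eq:f1}
T+kF\sum_v(a_v^2-ma_v)-O(k^2AF).
\end{equation}

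\emph{Red cycles with exactly one vertex in one of the parts.} There are $(1+O(k/n))kF\sum_vb_v(b_v-1)$ cycles of this shape whose two crossing edges are red. If such a cycle is not red, it contains a blue internal edge and a red crossing edge disjoint from it. There are $O(k^2)$ choices for the positions of these edges, $O(An)$ for the edges themselves, and $O(m^{k-4})$ for the other vertices, giving $O(k^2AF)$ cycles. Put $z_v=(b_v-a_v)(b_v-a_v-1)\ge0$, so that $b_v(b_v-1)=z_v+2a_vb_v-a_v^2-a_v$. The second family then has size at least
\begin{equation}\label{eq:f2}
kF\sum_v(z_v/2+2a_vb_v-a_v^2)-O(k^2AF).
\end{equation}

\emph{Blue cycles with exactly one internal edge.} There are $(1+O(k/n))k(1+\gamma)FmA$ cycles of this shape whose internal edge is blue. At most $(2+O(k/n))k(1+\gamma)F\sum_va_vb_v$ of them have a red edge next to the internal edge. As above, $O(k^2AF)$ have a red edge disjoint from it. So the third family has size at least
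\begin{equation}\label{eq:f3}
k(1+\gamma)F\sum_va_v(m-2b_v)-O(k^2AF).
\end{equation}

Adding \eqref{eq:f1}, \eqref{eq:f2} and \eqref{eq:f3}, we obtain
\[
\frac{N-T}{kF}\ge\frac12\sum_vz_v+2\gamma\sum_{uv}(m-b_u-b_v)-O(kA),
\]
where the second sum is over the blue internal edges. Let $S=\{v:b_v\ge m/4\}$, so $|S|=O(1)$. Suppose that $A'$ blue internal edges avoid $S$. Each of them contributes at least $m/2$ to the second sum. For $v\in S$, an edge $uv$ contributes at least $a_v-b_u$ by \eqref{eq:half}, and $\sum_ub_u=O(n)$. Since only $O(1)$ edges lie within $S$, it follows that
\[
\frac{N-T}{kF}\ge\gamma mA'+\sum_{v\in S}\big(z_v/2+2\gamma a_v^2-O(\gamma n)\big)-O(kA).
\]
For $v\in S$, either $a_v\ge m/8$ or $z_v=\Omega(m^2)$. As $\gamma=O(1)$, each summand is $\Omega(\gamma m^2)$. Finally, $A\le2A'+2m|S|$ and $\gamma m=\Theta(k^2)$. The right-hand side is thus at least $\Omega(k^2A)-O(kA)>0$, contradicting $N\le T$.
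\end{proof}

\subsection{Proof of Lemma~\ref{lem:stab}}\label{sec:stab}

We begin with a count of cycles in dense graphs on which a random walk mixes rapidly.

\begin{definition}[Robust graph]
A graph $H$ on at most $n$ vertices (more precisely, a sequence of such graphs) is \emph{robust} if its minimum degree is $\Omega(n)$, every vertex partition $S\cup\bar S$ has $e(S,\bar S)=\Omega(|S||\bar S|)$, and $\Omega(n^2)$ edges must be deleted to make it bipartite.
\end{definition}

For such a graph, let $d_v$ be the degree of $v$, let $P$ be the transition matrix of the simple random walk, and let $\pi_v=d_v/(2e(H))$. Write $\vol S=\sum_{v\in S}d_v$. Cheeger's inequality (see~\cite{Chung}) bounds the second eigenvalue of $P$ above by $1-\Phi^2/2$, and Trevisan's inequality~\cite{Trevisan} bounds the least eigenvalue below by $-1+\Psi^2/2$, where
\[
\Phi=\min_{\emptyset\ne S\subsetneq V(H)}\frac{e(S,\bar S)}{\min(\vol S,\vol\bar S)},\qquad
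\Psi=\min_{\emptyset\ne S=S_1\sqcup S_2}\frac{2e(S_1)+2e(S_2)+e(S,\bar S)}{\vol S}.
\]
Both quantities are $\Omega(1)$ in a robust graph. (For $\Psi$, use the last condition of the definition if $|\bar S|/n$ is below a small constant, and the second otherwise.) So there is a constant $\rho\in(0,1)$ bounding the absolute values of all eigenvalues but the first. Since the entries of $P$ are $O(1/n)$, it follows that
\begin{equation}\label{eq:mix}
P^j(u,v)=\pi_v+O(\rho^j/n)\qquad\text{for all }j\ge1.
\end{equation}

For $n=2k+O(1)$, an entropy expression corresponding to the one in the next lemma is used in~\cite{HLYC}. We need the error term $o(\theta)+O(1)$, which is far smaller than $k$ when $n/k$ is large. The idea of counting through a random walk and convexity appears, for example, in~\cite{AHL,MV}.

\begin{lemma}\label{lem:robust}
If $H$ is robust and $k\max_v\pi_v\le1-\Omega(1)$, then
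\[
\log N(H)\ge\sum_{t=0}^{k-1}\sum_v\pi_v\log\big(d_v(1-t\pi_v)\big)-o(\theta)-O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mix}, we can fix $r\ge2$ so that all entries of $P^r$ are $\Omega(1/n)$. Let $\ell=k-r+1$. We generate distinct vertices $x_1,\dots,x_\ell$, starting from a uniformly random $x_1$. Given $x_1,\dots,x_t$, set
\[
M_t(v)=\frac{\mathbf 1[v\notin\{x_1,\dots,x_t\}]}{1-t\pi_v},\qquad Z_t=\sum_vP(x_t,v)M_t(v),
\]
and take $x_{t+1}=v$ with probability $P(x_t,v)M_t(v)/Z_t$. If $Z_t=0$, take any unused vertex instead; there is one because the hypothesis forces $|V(H)|>k$. Let $M_0=1$. For a function $f$ on $V(H)$, put $\pi f=\sum_v\pi_vf(v)$ and $\Delta_t(f)=\sum_vf(v)(M_t(v)-1)$. Let $p=\lceil\log n\rceil$, and let $\Gamma_t$ be the supremum of the $L^p$ norm of the random variable $\Delta_t(f)$ over all deterministic $f$ with $\|f\|_\infty\le1$.

\begin{claim}\label{claim:erg}
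Let $s\le\ell$, and let $f_1,\dots,f_s$ be deterministic functions with $\|f_t\|_\infty=O(1)$ and $\|f_{t+1}-f_t\|_\infty=O(1/n)$. Then $\sum_{t\le s}(f_t(x_t)-\pi f_t)$ is the sum of a random variable with mean zero and $L^p$ norm $O(\sqrt{kp})$, and one with $L^p$ norm $O(1+\sum_{t<s}\Gamma_t/n)$.
\end{claim}

\begin{proof}
We use the standard martingale decomposition by means of the Poisson equation. Let $g_t=\sum_{j\ge0}(P^jf_t-\pi f_t)$, so that $f_t-\pi f_t=g_t-Pg_t$. By \eqref{eq:mix}, $\|g_t\|_\infty=O(1)$ and $\|g_{t+1}-g_t\|_\infty=O(1/n)$. Our sum therefore equals
\[
\sum_{t<s}\big(g_t(x_{t+1})-\bar g_t\big)+\sum_{t<s}\big(\bar g_t-Pg_t(x_t)\big)+O(1),\qquad\text{where }\bar g_t=\E[g_t(x_{t+1})\mid x_1,\dots,x_t].
\]
The first sum is a martingale with bounded increments, so its $L^p$ norm is $O(\sqrt{kp})$ by Azuma's inequality. For the second, note that $Z_t=1+\Delta_t(P(x_t,\cdot))$ and $Z_t\bar g_t=Pg_t(x_t)+\Delta_t(P(x_t,\cdot)g_t)$, even when $Z_t=0$. Hence
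\[
|\bar g_t-Pg_t(x_t)|\le\max_u|\Delta_t(P(u,\cdot)g_t)|+\|g_t\|_\infty\max_u|\Delta_t(P(u,\cdot))|.
\]
A maximum over at most $n$ variables increases the $L^p$ norm by a factor of at most $n^{1/p}\le e$. So the right-hand side has $L^p$ norm $O(\Gamma_t/n)$.
\end{proof}

A direct check shows that $M_t(v)-M_{t-1}(v)=\big(\pi_vM_{t-1}(v)-\mathbf 1[v=x_t]\big)/(1-t\pi_v)$. Thus, for $\|f\|_\infty\le1$ and $f_t(v)=f(v)/(1-t\pi_v)$,
\[
\Delta_s(f)=\sum_{t\le s}\Delta_{t-1}\big(v\mapsto\pi_vf_t(v)\big)-\sum_{t\le s}\big(f_t(x_t)-\pi f_t\big).
\]
By the claim, $\Gamma_s=O(\sqrt{kp}+\sum_{t<s}\Gamma_t/n)$. Since $k\le n$, iterating this bound gives $\Gamma_s=O(\sqrt{kp})$ for all $s\le\ell$.

Consider the $O(n^2)$ functions $P(u,\cdot)$ and $P^i(u,\cdot)P(\cdot,u')$ with $1\le i<r$. Apply Markov's inequality to $p$th powers and take a union bound. With probability $1-O(1/n)$, each of these functions $f$ satisfies $\Delta_t(f)=O(\|f\|_\infty\sqrt{kp})$ for all $t\le\ell$. Call such an outcome \emph{good}. A good outcome has $Z_t=1+O(\sqrt{kp}/n)$ for all $t$, and so is a path in $H$.

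Let $M$ be the diagonal matrix with entries $M_\ell(v)$. For a good outcome, $P^iMP=P^{i+1}+o(1/n)$ entrywise for $1\le i<r$. By induction, $(PM)^{r-1}P=P^r+o(1/n)$ entrywise. There are therefore $\Omega(n^{r-1})$ walks of length $r$ from $x_\ell$ to $x_1$ through unused vertices, of which only $O(n^{r-2})$ repeat a vertex. So every good outcome extends to $\Omega(n^{r-1})$ labeled cycles.

It remains to count the good outcomes. Let $\xi=1+k\sqrt{kp}/n$. Considering $n\le k^2$ and $n>k^2$ separately, we see that $\xi=o(\theta)+O(1)$. Now take $f_t(v)=\log\big(d_v(1-(t-1)\pi_v)/n\big)$. The probability $Q$ of a particular good outcome satisfies
\[
\log(1/Q)=\log|V(H)|+\sum_{t<\ell}\log\big(d_{x_t}(1-t\pi_{x_{t+1}})Z_t\big)=\ell\log n+\sum_{t\le\ell}f_t(x_t)+O(\xi).
\]
By Claim~\ref{claim:erg}, the last sum has expectation $\sum_{t\le\ell}\pi f_t+O(\xi)$. Conditioning on a good outcome changes this expectation by $O(k/n)$. The number of good outcomes is $\Prob(\text{good})\,\E[1/Q\mid\text{good}]$, so, by Jensen's inequality, its logarithm is at least $\ell\log n+\sum_{t\le k}\pi f_t-O(\xi)$. Multiplying by $\Omega(n^{r-1})$ completes the proof.
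\end{proof}

Suppose that $H$ is a monochromatic subgraph of our counterexample which satisfies the hypotheses of Lemma~\ref{lem:robust} and has $m\pi_v\le1$ for all $v$. Let $H$ have $n'$ vertices and average degree $d$, and put
\[
\kappa=\sum_v\pi_v\log(n'\pi_v)\ge0,\qquad y=m\sum_v\pi_v^2.
\]
Then $\sum_v\pi_v\log d_v=\log d+\kappa$, while concavity gives $\log(1-t\pi_v)\ge m\pi_v\log(1-t/m)$ for $0\le t<k$. Since $N(H)\le T$, Lemmas~\ref{lem:T} and~\ref{lem:robust} yield
\begin{equation}\label{eq:entropy}
k\log(d/m)+k\kappa+(1-y)\log(1/w)\le o(\theta)+O(1).
\end{equation}
By Pinsker's inequality, $\pi$ is within total variation distance $\sqrt{\kappa/2}$ of the uniform distribution, so
\begin{equation}\label{eq:y}
y\le\min\big(1,\ m/n'+\sqrt{\kappa/2}\big).
\end{equation}

We now assume that Lemma~\ref{lem:stab} is false. Then there is a constant $\zeta_0>0$ such that, for large $k$ and either naming of the colors, every partition with $\big||X|-m\big|\le\zeta_0n$ has more than $\zeta_0n^2$ wrong edges. Fix $\zeta>0$ sufficiently small in terms of $\zeta_0$. Let $d_0=(n-1)/2$ and $\alpha=(1-\zeta)d_0/2$. One of the two color classes has average degree at least $d_0$. Let $H$ be an induced subgraph of it maximizing $e(H)-\alpha|V(H)|$. If $H$ has $n'$ vertices and average degree $d$, then $n'(d-2\alpha)\ge n(d_0-2\alpha)$, that is,
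\begin{equation}\label{eq:d}
d\ge d_0\big(1+\zeta(n-n')/n'\big).
\end{equation}
In particular, $\pi_v\le(n'-1)/(n'd)\le1/m$ for all $v$.

\begin{claim}
The graph $H$ is robust.
\end{claim}

\begin{proof}
By maximality, each $S\subset V(H)$ meets at least $\alpha|S|$ edges of $H$. In particular, the minimum degree is at least $\alpha$. Suppose that $0<|S|\le|\bar S|$ and $e(S,\bar S)\le\zeta n|S|$. Then $S$ and $\bar S$ both induce subgraphs of average degree at least $2\alpha-2\zeta n=m-O(\zeta n)$. So both have $m+O(\zeta n)$ vertices and miss only $O(\zeta n^2)$ edges. The partition of $V(K_n)$ into $S$ and its complement then contradicts the choice of $\zeta_0$.

Suppose next that $e(S)+e(\bar S)\le\zeta n^2$ for some $S$. Then
\[
n'(n-1)/4-\zeta n^2\le e(S,\bar S)\le|S||\bar S|\le n'^2/4.
\]
Since $n'\ge d_0$, this gives $n'=n-O(\zeta n)$ and $|S|=m+O(\sqrt\zeta\,n)$, and shows that only $O(\zeta n^2)$ edges are missing between $S$ and $\bar S$. With the colors exchanged, this also contradicts the choice of $\zeta_0$.
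\end{proof}

\begin{claim}
We have $k\max_v\pi_v\le1-\Omega(1)$.
\end{claim}

\begin{proof}
Otherwise, $k/d\ge1-o(1)$ along a subsequence. Since $d\ge d_0\ge k-1$, both $k$ and $d$ are then $(1+o(1))m$, and \eqref{eq:d} gives $n'=(1-o(1))n$. Thus $e(H)=(1/4+o(1))n^2$. Fix a small $c>0$, and call a vertex \emph{heavy} while its degree exceeds $(1-c)n$. At most $0.4n$ vertices are heavy, since otherwise $e(H)>0.3n^2$.

As long as two heavy vertices are adjacent, delete the edge between them. This removes at most $0.2cn^2$ edges. The remaining heavy vertices form an independent set, so there are at most $cn$ of them. Delete at most $cn$ edges at each, so that no vertex is heavy. Every vertex has lost at most $2cn$ edges, so the resulting graph $H'$ is robust if $c$ is small. It has maximum degree at most $(1-c)n$ and at least $(1-0.9c)n^2/4$ edges. Its stationary probabilities are therefore at most $(1-c/10)/m$, and \eqref{eq:entropy} and \eqref{eq:y} apply to $H'$. As $\log(1/w)\ge(1/2-o(1))k$, they give
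\[
\log(1-c)+\kappa+\tfrac12\big(\tfrac12-\sqrt{\kappa/2}\big)\le o(1),
\]
with $\kappa$ computed in $H'$. The left-hand side is at least $\log(1-c)+7/32$, a contradiction.
\end{proof}

We may now apply \eqref{eq:entropy} to $H$ itself. Its first term is at least $-1$, the other two are nonnegative, and $\theta\le k$. Hence $d=(1+o(1))m$ and $\kappa=o(1)$. By \eqref{eq:d} and \eqref{eq:y}, we get $n'=(1-o(1))n$ and $y\le1/2+o(1)$. Substituting this in \eqref{eq:entropy} and using Lemma~\ref{lem:T}, we conclude that $\theta=O(1)$. Moreover, $\kappa=o(1)$ implies that all but $o(n)$ vertices of $H$ have degree $m+o(n)$.

To finish, we show that closed walks of either color now repeat vertices about as rarely as in a random coloring. Let $\Pi$ be the matrix with entries $\sqrt{\pi_u\pi_v}$, and let $\Pi+K$ be the matrix with entries $1/\sqrt{d_ud_v}$ on the edges of $H$ and zero elsewhere. Pad both with zeros to size $n\times n$. Then $\Pi^2=\Pi$ and $K\Pi=\Pi K=0$, and $K$ has operator norm at most $\rho$ and Frobenius norm $O(1)$. Up to errors of Frobenius norm $o(1)$, the matrix $\Pi$ equals $J/n$, and $R/m$ and $B/m$ equal $\Pi+K$ and $\Pi-K$ in some order. So, for $W\in\{R,B\}$ and fixed $j$, the Frobenius norm of $(W/m)^j-J/n$ is $O(\rho^j)+o(1)$. By the Cauchy--Schwarz inequality, for fixed $r$,
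\begin{equation}\label{eq:triple}
\sum_{u,v,u'}\big|W^r(u,v)W^r(v,u')-W^{2r}(u,u')/n\big|\le\big(O(\rho^r)+o(1)\big)m^{2r}n.
\end{equation}
Here and below, the constant in $O(\rho^r)$ is independent of $r$.

We always have $D_{i,j}\le\sum_vW^{i+1-j}(v,v)W^{k-i-1+j}(v,v)=O(\Lambda^{k-1})$. All but $O(rk)$ of the pairs $(i,j)$ satisfy $j\le i-r$ and $i+1+r\le k$. For such a pair, consider the walks $x_{i+1+r},\dots,x_k,x_1,\dots,x_{i+1-r}$ on $k-2r+1$ vertices for which $x_1,\dots,x_{i+1-r}$ are distinct. Writing $u$ and $u'$ for their ends and summing over these walks, we have
\[
D_{i,j}\le\sum W^r(u,x_j)W^r(x_j,u'),\qquad D_{i+1-r}=\sum W^{2r}(u,u').
\]
Also, $D_{i+1-r}\le D_i+O(rk\Lambda^{k-1})$. Since $k=o(n)$, \eqref{eq:pin} and \eqref{eq:triple} give
\[
D_{i,j}\le D_i/n+\big(O(\rho^r)+o(1)\big)\Lambda^{k-1}.
\]
Applying \eqref{eq:rec} to both colors with $c_i=i/n$, we obtain
\[
N\ge h\prod_{i=1}^{k-1}(1-i/n)-\big(O(\rho^r)+o(1)\big)\theta\Lambda^k.
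\]
The product is at least $w+\Omega(\theta)$, and Lemma~\ref{lem:trace} gives $\Lambda^k\le2h$ and $h\ge2m^k$. If $r$ is a sufficiently large constant, it follows that $N\ge2m^k(w+\Omega(\theta))$, which exceeds $T$ by Lemma~\ref{lem:T}. This contradiction proves Lemma~\ref{lem:stab}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}
\bibitem{AHL} N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, \emph{Graphs Combin.} \textbf{18} (2002), 53--57.
\bibitem{Chung} F. R. K. Chung, \emph{Spectral Graph Theory}, American Mathematical Society, 1997.
\bibitem{CFSW} D. Conlon, J. Fox, B. Sudakov and F. Wei, Threshold Ramsey multiplicity for odd cycles, \emph{Rev. Un. Mat. Argentina} \textbf{64} (2022), 49--68.
\bibitem{FS} R. J. Faudree and R. H. Schelp, All Ramsey numbers for cycles in graphs, \emph{Discrete Math.} \textbf{8} (1974), 313--329.
\bibitem{Goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} \textbf{66} (1959), 778--783.
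\bibitem{HP} F. Harary and G. Prins, Generalized Ramsey theory for graphs IV: the Ramsey multiplicity of a graph, \emph{Networks} \textbf{4} (1974), 163--173.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, second edition, Cambridge University Press, 2013.
\bibitem{HLYC} T. Huang, J. Lu, J. Yang and Y. Chen, Ramsey multiplicity and extremal colorings for odd cycles, arXiv:2609.07285, 2026.
\bibitem{KR} G. K\'arolyi and V. Rosta, On the Ramsey multiplicity of the odd cycles, preprint, 2010.
\bibitem{MV} D. Mubayi and J. Verstra\"ete, The number of trees in a graph, arXiv:1511.07274, 2015.
\bibitem{Rosta} V. Rosta, On a Ramsey-type problem of J. A. Bondy and P. Erd\H{o}s, I and II, \emph{J. Combin. Theory Ser. B} \textbf{15} (1973), 94--120.
\bibitem{RS} V. Rosta and L. Sur\'anyi, A note on the Ramsey-multiplicity of the circuit, \emph{Period. Math. Hungar.} \textbf{7} (1976), 223--227.
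\bibitem{Sid} A. F. Sidorenko, Cycles in graphs and functional inequalities, \emph{Math. Notes} \textbf{46} (1989), 877--882.
\bibitem{Trevisan} L. Trevisan, Max cut and the smallest eigenvalue, \emph{SIAM J. Comput.} \textbf{41} (2012), 1769--1786.
\end{thebibliography}

\end{document}
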